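\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\comm}{{\rm Comm}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\PMod}{{\rm PMod}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calk}{\mathcal{K}}

\begin{document}

\title[Injections into the mapping class group]{Injections of the Johnson kernel and the Torelli group into the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all but finitely many orientable surfaces of finite type and positive genus, we prove two rigidity statements. Superinjective maps from the complex of separating curves into the complex of all curves come from homeomorphisms, and injective homomorphisms from finite index subgroups of the Johnson kernel into the extended mapping class group are conjugations. The second statement extends to the Johnson filtration and to normal subgroups with an element of small support. For the Torelli group of a closed surface it holds in every genus at least three, which settles a question of Farb.
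\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=S_{g,p}$ is the connected orientable surface of genus $g\geq 1$ with $p$ punctures. We write $\Mod^*(S)$ for the group of isotopy classes of its homeomorphisms and $\Mod(S)$ for the orientation-preserving subgroup. Call a subgroup $\Gamma$ of $\Mod^*(S)$ {\it rigid} if every injective homomorphism $\Gamma\to\Mod^*(S)$ is the conjugation by a unique element of $\Mod^*(S)$. Apart from a few small surfaces, finite index subgroups are rigid \cite{irmak, be-m, sha}. The proofs build on Ivanov's work \cite{iva-aut} on the complex of curves $\calc(S)$. Irmak's tool is the notion of a {\it superinjective} map, under which two vertices are disjoint if and only if their images are.

The {\it Johnson kernel} $\calk(S)$ is generated by the twists about separating curves. Adding the bounding pair maps gives the {\it Torelli group} $\cali(S)$. For $|\chi(S)|\geq 4$, Kida \cite{kida} proved that superinjective maps from the complex of separating curves $\calc_s(S)$ into the Torelli complex come from homeomorphisms. He deduced that injections of finite index subgroups of $\calk(S)$ into $\cali(S)$ are conjugations. For closed surfaces the latter is due to Brendle-Margalit \cite{bm, bm-add}. These results need the target to be $\cali(S)$. Farb asked whether the Torelli group of a closed surface has exotic embeddings into the whole mapping class group. The question is recorded as open by Hensel-Horbez-Wade \cite{hhw}, who solve its analogue for ${\rm Out}(F_N)$.

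Our purpose is to remove the restriction on the target.

\begin{thm}\label{thm-c}
Suppose that $g\geq 4$ or $|\chi(S)|\geq 7$. Then every superinjective map $\phi\colon\calc_s(S)\to\calc(S)$ is the restriction of an element of $\Mod^*(S)$.
\end{thm}

\begin{thm}\label{thm-t}
Let $S$ be as in Theorem \ref{thm-c}. A subgroup of $\Mod^*(S)$ containing a non-trivial power of the twist about each separating curve is rigid.
\end{thm}

\begin{thm}\label{thm-3}
A subgroup of $\Mod^*(S_{3,0})$ containing non-trivial powers of all twists about separating curves and of all bounding pair maps is rigid.
\end{thm}

The group $\cali(S_{2,0})$ is free of infinite rank \cite{mess}, so it is not rigid. Farb's question therefore has the following complete answer.

\begin{cor}
For $g\geq 2$, the group $\cali(S_{g,0})$ is rigid if and only if $g\geq 3$. In that case its finite index subgroups are rigid as well.
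\end{cor}

The method does not need twists in the source.

\begin{thm}\label{thm-n}
Let $N$ be a normal subgroup of $\Mod(S)$, and assume one of the following.
\begin{enumerate}
\item[(D)] We have $|\chi(S)|\geq 10$, and $N$ is a term of the derived series of $\calk(S)$.
\item[(N)] We have $p=0$ and $g\geq 4k+1$, and $N$ has an element supported in a subsurface of genus $k$ with connected boundary, no non-zero power of which is a power of the boundary twist.
\end{enumerate}
Then every subgroup of $\Mod^*(S)$ containing a finite index subgroup of $N$ is rigid.
\end{thm}

Case (D) covers all terms of the Johnson filtration, since each contains a term of that derived series. For such groups, the earlier results known to us concern isomorphisms between finite index subgroups. Brendle-Margalit \cite{bm-meta} describe these in the setting of (N) for $g\geq 3k+1$, and McLeay \cite{mcleay} treats punctured surfaces. For the Johnson filtration, the description was announced by Bridson-Pettet-Souto (see \cite{bm-meta}).

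\begin{cor}\label{cor-comm}
Let $\Gamma$ be a subgroup as in Theorem \ref{thm-t}, \ref{thm-3} or \ref{thm-n}. Then the commensurator of $\Gamma$ in $\Mod^*(S)$ maps isomorphically onto the abstract commensurator $\comm(\Gamma)$. If $\Gamma$ has finite index in a normal subgroup of $\Mod(S)$, then $\Gamma$ is co-Hopfian. In particular, for $g\geq 6$ all terms of the Johnson filtration of $S_{g,0}$ are co-Hopfian.
\end{cor}

We do not claim that the bounds in Theorems \ref{thm-c}, \ref{thm-t} and \ref{thm-n} are optimal. Theorem \ref{thm-t} contains Theorem 1.3 of \cite{kida} except on the nine surfaces with $g\leq 3$ and $4\leq|\chi(S)|\leq 6$. For those we do not know whether $\calk(S)$ is rigid. Theorem \ref{thm-c} allows non-separating curves as images but not bounding pairs, so it does not formally contain Theorem 1.1 of \cite{kida}.

Section \ref{sec-pre} collects background, and Section \ref{sec-str} outlines the argument. Theorems \ref{thm-c}, \ref{thm-t} and \ref{thm-n} are proved together in Sections \ref{sec-probe}--\ref{sec-glue}. Section \ref{sec-3} treats genus three, and Section \ref{sec-cor} proves Corollary \ref{cor-comm}.

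\section{Preliminaries}\label{sec-pre}

\subsection{Terminology}

Fix a complete hyperbolic metric of finite area on $S$. A {\it curve} is a simple closed geodesic, and $t_c$ is the twist about a curve $c$. An {\it h-curve} bounds a {\it handle}, that is, a one-holed torus. A {\it p-curve} bounds a twice-punctured disk. A {\it bounding pair (BP)} consists of two disjoint non-separating curves $c$, $c'$ whose union separates $S$, and its {\it BP map} is $t_ct_{c'}^{-1}$.

A {\it subsurface} $U$ is a union of components of the complement of finitely many disjoint curves. It is an open set, so a curve in $U$ is never peripheral. A curve with $U$ on both sides counts as two boundary curves. We put $U^\perp=S\setminus\overline{U}$ and call a connected subsurface a {\it region}. Let $q(U)$ be the number of punctures of $U$, and set
\[e(U)=|\chi(U)|,\qquad n(U)=3e(U)-q(U).\]
These numbers are additive and are unchanged by cutting along curves. A region of genus $h$ with $b\geq 1$ boundary curves has $n=6h-6+3b+2q$. This is positive, and is at least $3$ unless the region is a pair of pants.

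We often use the following standard fact.

\begin{itemize}
\item[(F)] If a mapping class of a surface $R$ fixes each member of a non-empty $\PMod(R)$-invariant family of curves or of proper regions, then it fixes all curves of $R$. It then preserves orientation, and it is trivial if $e(R)\geq 3$.
\end{itemize}

Indeed, every curve $c$ crosses a curve or boundary $x$ from the family, and is the projective limit of $t_c^jx$.

\subsection{Arcs and triangulations}

Let $U\neq S$ be a non-empty subsurface with no pair of pants as a component. An {\it arc} of $U$ is an isotopy class of essential simple arcs with both ends on $\partial U$. The ends may slide along $\partial U$, and arcs never end at punctures.

A {\it triangulation} is a maximal set of disjoint arcs. When each boundary curve is collapsed to a point, a triangulation cuts $U$ into triangles and once-punctured monogons. It therefore has $n(U)$ arcs. Deleting one arc leaves a set with at most one other completion, and passing to that completion is a {\it flip}. A flip takes place in a quadrilateral or a once-punctured digon. Its sides are obtained by surgery on the two arcs exchanged, so they lie in a finite set determined by those two arcs. If $\partial U$ is connected, every arc of a triangulation can be flipped. Two triangulations containing a set $\sigma$ are connected by flips of arcs outside $\sigma$ (\cite{hatcher}, \cite[Theorem 4.2]{fst}).

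Let $V\subset U$ be another such subsurface. An arc of $U$ {\it misses} $V$ if it can be isotoped off $V$, or equivalently off every curve in $V$. If an arc $\beta$ cuts off an annulus around another boundary curve of $U$, its {\it reduction} is the arc crossing that annulus. Otherwise $\beta$ is {\it reduced} and is its own reduction. Disjoint arcs have disjoint or equal reductions, and an arc misses $V$ if and only if its reduction does.

\begin{lem}\label{lem-gap}
Suppose that some arc of $U$ misses $V$. Then $n(U)-n(V)\geq 2$. If $n(U)-n(V)\leq 3$ and $V$ meets every component of $U$, then exactly one reduced arc misses $V$.
\end{lem}

\begin{proof}
Cut $U$ along $\partial V$. An arc missing $V$ lies in a piece $Z$ outside $V$. If $Z$ is a component of $U$, then $n(Z)\geq 3$. Otherwise $Z$ has at least two boundary curves, so $n(Z)\geq 2$, and $n(Z)\leq 3$ only if $Z$ is a pair of pants. Under the second hypothesis $Z$ is thus unique, and is a pair of pants with one or two boundary curves on $\partial U$. It contains exactly one reduced arc.
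\end{proof}

An arc $\alpha$ of a region $Y$ is {\it basic} if it is non-separating or cuts off a once-punctured disk. Let $Y_\alpha$ be the region obtained by cutting along $\alpha$ and discarding that disk, if any. Then $e(Y_\alpha)=e(Y)-1$, and $n(Y)-n(Y_\alpha)$ equals $3$ in the first case and $2$ in the second.

\begin{lem}\label{lem-basic}
Let $Y$ be a region with one, two or three boundary curves that is neither a pair of pants nor a punctured disk. Then $Y$ has a triangulation by basic arcs $\alpha$ such that each $Y_\alpha$ has at most three boundary curves.
\end{lem}

\begin{proof}
Let $h$ be the genus, and first ignore the punctures. For one boundary curve, take the $4h$-gon with opposite sides identified and add the diagonals from one corner. For two, cone that polygon from its center, or take the single crossing arc if $h=0$. For three, cone the $(4h+2)$-gon with opposite sides identified. All these arcs are non-separating, and in the last case each joins distinct boundary curves. Now insert the punctures one at a time: double a non-separating arc, put the puncture between the two copies, and enclose it in a loop. Parallel arcs are identified.
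\end{proof}

\subsection{Pure subgroups}

Let $M$ be the kernel of the action of $\Mod(S)$ on $H_1(S;\mathbb{Z}/3)$. We recall the reduction theory of \cite{iva-book}. A subgroup $G$ of $M$ has a canonical system of disjoint curves, and it preserves each of them and each complementary component. On a component it induces the trivial group, an infinite cyclic group generated by a pseudo-Anosov class, or a group containing two independent pseudo-Anosov classes. Let $U(G)$ be the union of the components of the last kind. The group $[G,G]$ is supported in $U(G)$ and induces pseudo-Anosov classes on each of its components. We have:

\begin{itemize}
\item[(P1)] A curve is fixed by $[G,G]$ if and only if it is disjoint from $U(G)$. Hence $U(G)$ increases with $G$, and is empty only if $G$ is abelian.
\item[(P2)] An element of $M$ centralizing $G$ acts trivially on each component of $U(G)$. Hence $U(G)$ and $U(G')$ are disjoint if $G$ and $G'$ commute.
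\end{itemize}

An element $u$ of $M$ is a product of commuting twists and partial pseudo-Anosov classes. From each pair of laminations fixed by a partial pseudo-Anosov class, select one, once and for all. Let $\Lambda(u)$ be the union of the twisting curves of $u$ and the selected laminations of its pseudo-Anosov factors. Commuting elements have laminations that do not cross.

\subsection{Generators}\label{subsec-gen}

Let $D$ be a disk containing the punctures of a surface $R$. By the Birman exact sequence \cite[Chapter 4]{fm}, $\Mod(R)$ is generated by the Humphries twists of $R\setminus D$, the half twists of consecutive punctures in $D$, and the push of one puncture along one non-separating loop. Suppose that the punctures are of two kinds, listed one kind after the other. The subgroup preserving the kinds is generated in the same way, with one push for each kind and with the half twist between the two kinds replaced by its square.

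\section{Strategy}\label{sec-str}

We treat four cases together. In case (C) we have the map $\phi$ of Theorem \ref{thm-c}. In cases (T), (D) and (N) we have an injective homomorphism $f\colon\Gamma\to\Mod^*(S)$, with $\Gamma$ as in Theorem \ref{thm-t} or in the two parts of Theorem \ref{thm-n}. In \cite{kida}, topology is first recovered by counting disjoint curves. That count is far from sharp once non-separating images are allowed, and we count arcs instead.

\medskip

\noindent {\bf Step 1.} In Section \ref{sec-probe}, each sufficiently large region $Y$ receives an image $\Phi(Y)$, and each arc $\alpha$ of $Y$ receives a set $A(\alpha)$ of arcs of $\Phi(Y)$. We test $Y$ with two disjoint objects crossing it. This idea comes from the characterization of sharing pairs in \cite{bm}.

\medskip

\noindent {\bf Step 2.} Cutting an arc lowers $n(Y)$ by at most $3$. Either some cut lowers $n(\Phi(Y))$ by more, or a whole triangulation of $Y$ embeds in $\Phi(Y)$. In Section \ref{sec-count}, this gives $n(\Phi(X))=n(X)$ for regions $X$ of a suitable type.

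\medskip

\noindent {\bf Step 3.} In Section \ref{sec-local}, we show that $A$ is induced by a homeomorphism $X\to\Phi(X)$. These homeomorphisms are assembled in Section \ref{sec-glue}.

\section{Images of regions and arcs}\label{sec-probe}

\subsection{Big regions and probes}

A region is called {\it big} if
\begin{itemize}
\item it contains a curve separating $S$, in cases (C) and (T);
\item it has $e\geq 2$ and has positive genus or a puncture, in case (D);
\item it has genus at least $k$, in case (N).
\end{itemize}
In cases (C) and (T), a {\it probe} is a handle or a twice-punctured disk. In cases (D) and (N), a {\it probe} is a big region.

\begin{prop}\label{prop-phi}
One can assign a subsurface $\Phi(Y)$ to each big region $Y$, and a geodesic lamination $\Lambda(W)$ to each probe $W$, with the following properties.
\begin{enumerate}
\item[(i)] $\Phi(Y)$ is non-empty and has no pair of pants as a component. The map $\Phi$ preserves inclusion and disjointness.
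\item[(ii)] Laminations of disjoint probes do not cross. If $W$ is disjoint from $Y$, then $\Lambda(W)$ is disjoint from $\Phi(Y)$.
\item[(iii)] If $\partial W$ meets two disjoint big regions $Y$ and $Y'$, then some minimal component of $\Lambda(W)$ meets both $\Phi(Y)$ and $\Phi(Y')$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (C), put $\Lambda(W)=\phi(\partial W)$, and let $\Phi(Y)$ be the subsurface filled by the images of the curves in $Y$ that separate $S$. Any two such curves are crossed by a third, so $\Phi(Y)$ is a region. The three properties follow from superinjectivity.

In the other cases, let $\Gamma_Y$ be the group of elements of $\Gamma\cap M\cap f^{-1}(M)$ supported in $Y$. We claim that $U(\Gamma_Y)=Y$ for each big $Y$. In case (T), this holds because the separating curves in $Y$ fill $Y$.

In cases (D) and (N), it suffices to see that the elements of $N$ supported in $Y$ have infinite image in $\PMod(Y)$. Indeed, an infinite normal subgroup contains independent pseudo-Anosov classes \cite{iva-book}. In case (N) this is the hypothesis. In case (D), we find a non-abelian free subgroup of $\calk(S)$ supported in $Y$ and pass to its derived series. If $Y$ has positive genus, use twists about two crossing h-curves. If $Y$ has a puncture, use the commutator subgroup of the group pushing that puncture inside $Y$. It lies in $\calk(S)$, because commutators of loops lie in the normal closure of the separating simple loops. This proves the claim.

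Put $\Phi(Y)=U(f(\Gamma_Y))$. For a probe $W$, choose $u_W\in\Gamma_W$ to be a non-trivial power of $t_{\partial W}$ in case (T), and pseudo-Anosov on $W$ otherwise. Put $\Lambda(W)=\Lambda(f(u_W))$. Properties (i) and (ii) follow from (P1) and (P2).

For (iii), choose curves $y\subset Y$ and $y'\subset Y'$ crossing $\partial W$. For large $j$ the curve $u_W^jy$ crosses $y'$. The commutator subgroups of $u_W^j\Gamma_Yu_W^{-j}$ and $\Gamma_{Y'}$ then do not commute. Since $f$ is injective, $f(u_W)^j\Phi(Y)$ meets $\Phi(Y')$. Write $f(u_W)^j=v_1v_2$, where $v_1$ collects the factors whose laminations meet $\Phi(Y)$. Then $v_2$ preserves $\Phi(Y)$. If (iii) failed, $v_1$ would preserve $\Phi(Y')$, and $v_1v_2\Phi(Y)$ would be disjoint from $\Phi(Y')$. This is a contradiction.
\end{proof}

In the group cases, the definition gives $\Phi(\gamma Y)=f(\gamma)\Phi(Y)$ for all $\gamma\in\Gamma$.

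\subsection{Markings}

\begin{defn}
Let $Y$ be a big region such that $Y^\perp$ is a big region adjacent to every boundary curve of $Y$. A {\it marking} of $Y$ consists of four pieces $B_1,\ldots,B_4$ of $Y^\perp$ such that
\begin{itemize}
\item each piece is a punctured disk, a subsurface of positive genus with connected boundary, or a collar on one side of a non-separating curve;
\item their interiors are disjoint, and their complement in $Y^\perp$ is connected; and
\item joining $B_1$ to $B_2$, or $B_3$ to $B_4$, by a band gives a probe.
\end{itemize}
Such a probe {\it runs along} an arc $\alpha$ of $Y$ if its band avoids the other pieces and meets $Y$ in a neighborhood of $\alpha$.
\end{defn}

A big region $Y$ with one boundary curve has a marking in the following situations.
\begin{itemize}
\item In cases (C) and (T), when $e(Y^\perp)\geq 3$. Each pair consists of two once-punctured disks or the two collars of a curve.
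\item In case (D), when $e(Y^\perp)\geq 5$. Each pair consists of a handle or a twice-punctured disk, together with a once-punctured disk or a collar.
\item In case (N), when $Y^\perp$ has genus at least $2k$. Each pair consists of pieces of genus $1$ and $k-1$, or of the two collars of a curve if $k=1$.
\end{itemize}
A marking of $Y$ is also a marking of $Y_\alpha$ whenever $\alpha$ is basic and $Y_\alpha$ is big.

Let $Y$ be marked and let $\alpha$ be an arc of $Y$. Consider the arcs of $\Phi(Y)$ that occur as leaf segments of $\Lambda(W)$ for some probe $W$ running along $\alpha$. Define $A(\alpha)$ to be the set of their reductions.

\begin{lem}\label{lem-a}
Let $Y$ be marked, and let $\alpha$ and $\gamma$ be distinct arcs of $Y$.
\begin{enumerate}
\item[(i)] For a big region $Z\subset Y$, the arc $\alpha$ misses $Z$ if and only if all arcs of $A(\alpha)$ miss $\Phi(Z)$. In particular, $A(\alpha)$ is non-empty.
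\item[(ii)] If $\alpha$ and $\gamma$ are disjoint, then each arc of $A(\alpha)$ is disjoint from or equal to some arc of $A(\gamma)$.
\item[(iii)] Suppose that $\alpha$ is basic and $Y_\alpha$ is big. If $\gamma$ is basic or $\partial Y$ is connected, then some arc of $A(\gamma)$ does not miss $\Phi(Y_\alpha)$, and so is not in $A(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
Cutting a connected surface along an arc that joins different boundary components leaves it connected. We can therefore join the ends of $\alpha$ to one pair of pieces, which gives a probe $W$ along $\alpha$. For any such $W$ and any $\gamma$ disjoint from $\alpha$, we can then join the ends of $\gamma$ to the other pair while avoiding $W$. This and Proposition \ref{prop-phi} (ii) give (ii).

If $\alpha$ misses $Z$, then $W$ is disjoint from $Z$, and $\Lambda(W)$ is disjoint from $\Phi(Z)$. Suppose that $\alpha$ does not miss $Z$. The boundary of $W$ forms no bigon with $\partial Y$ and meets $Y$ in two copies of $\alpha$, so it meets both $Z$ and $Y^\perp$. Hence a minimal component of $\Lambda(W)$ meets both $\Phi(Z)$ and $\Phi(Y^\perp)$. Its half-leaves are dense in it, so it contains a geodesic arc of $\Phi(Y)$ passing through $\Phi(Z)$. This proves (i).

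In (iii), the arc $\gamma$ does not lie in the pair of pants $Y\setminus\overline{Y_\alpha}$, so (i) applies.
\end{proof}

\section{Preservation of the number of arcs}\label{sec-count}

Call a big region $Y$ {\it deficient} if $n(\Phi(Y))<n(Y)$. Suppose that $Y$ is marked, $\alpha$ is basic and $Y_\alpha$ is big. The {\it drop} of $\alpha$ is $n(\Phi(Y))-n(\Phi(Y_\alpha))$. By Lemmas \ref{lem-gap} and \ref{lem-a}, it is at least $2$. Consequently:

\begin{itemize}
\item[(R)] If $\alpha$ cuts off a puncture and $Y_\alpha$ is not deficient, then neither is $Y$.
\end{itemize}

Call $\alpha$ {\it tight} if its drop is at most $3$ and $\Phi(Y_\alpha)$ meets every component of $\Phi(Y)$. By the same lemmas, $A(\alpha)$ is then a single arc $\psi(\alpha)$. On tight arcs, $\psi$ is injective and preserves disjointness.

\begin{lem}\label{lem-tight}
All but finitely many arcs of $Y$ with drop at most $3$ are tight.
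\end{lem}

\begin{proof}
Suppose that $\alpha$ has drop at most $3$ and $\Phi(Y_\alpha)$ avoids a component $T$ of $\Phi(Y)$. Since $n(T)\geq 3$, all arcs missing $\Phi(Y_\alpha)$ lie in $T$, and in particular those of $A(\alpha)$ do. By Lemma \ref{lem-a} (iii), each $T$ occurs for at most one $\alpha$.
\end{proof}

Put $m=2k$ in case (N) and $m=2$ otherwise. Put $\kappa=6$ if $p=0$ and $\kappa=4$ otherwise. A {\it descendant} of $Y$ is a region obtained by successively cutting basic arcs, keeping at most three boundary curves at each stage.

\begin{lem}\label{lem-descent}
Let $Y$ be a marked, deficient region with at most three boundary curves and $e(Y)\geq m$. Suppose that all its descendants with $e\geq m$ are big. Then it has a descendant $Z$ with $e(Z)=m$ and
\[n(\Phi(Y))\geq n(\Phi(Z))+\kappa(e(Y)-m).\]
\end{lem}

\begin{proof}
We use induction, and may assume $e(Y)>m$. A thrice-punctured disk has $n=3$ and is not deficient. By (R), $Y$ is therefore not a punctured disk. Let $\tau$ be a triangulation from Lemma \ref{lem-basic}.

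Suppose that all arcs in the $\PMod(Y)$-orbit of $\tau$ have drop at most $3$. By Lemma \ref{lem-tight}, a high power of a pseudo-Anosov class moves $\tau$ to a triangulation by tight arcs. Its image under $\psi$ consists of $n(Y)$ disjoint arcs of $\Phi(Y)$, contrary to deficiency.

Some arc $\alpha$ in the orbit thus has drop at least $4$. If $p=0$, the drop is a multiple of $3$, so it is at least $\kappa$ in all cases. Since $n(Y)-n(Y_\alpha)\leq 3$, the region $Y_\alpha$ is again deficient, and induction applies.
\end{proof}

We always have $n(\Phi(Z))\geq 3$. With twists available, one can do better by a variant of the arguments in \cite[Sections 4.5 and 7]{kida}.

\begin{lem}\label{lem-12}
In cases (C) and (T), let $Y$ be an unpunctured two-holed torus bounded by a BP. Assume that for any two disjoint arcs $\alpha$, $\alpha'$ joining its two boundary curves, there are disjoint probes $W$, $W'$ whose boundaries cross $\partial Y$, with $W$ disjoint from $Y_\alpha$ and $W'$ from $Y_{\alpha'}$. Then $\Phi(Y)$ is neither a handle nor a four-holed sphere. In particular, $n(\Phi(Y))\geq 5$.
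\end{lem}

The assumption holds whenever $Y$ is marked. Punctures count as holes in the conclusion.

\begin{proof}
Suppose that $U=\Phi(Y)$ is one of these surfaces. Each arc of $U$ is then disjoint from exactly one curve in $U$ and from no other minimal lamination in $U$.

For $\alpha$ as above, the handle $Y_\alpha$ is a probe. Put $\lambda_\alpha=\Lambda(Y_\alpha)\cap U$, which is a union of minimal components of $\Lambda(Y_\alpha)$. The lamination $\Lambda(W)$ contains an arc of $U$ and does not cross $\lambda_\alpha$. So $\lambda_\alpha$ is empty or a single curve.

The sets $\lambda_\alpha$ are non-empty and pairwise distinct. In case (C) this is clear. In case (T), powers of twists about two h-curves in $Y$ generate a non-abelian group. By (P1), its image acts on $U$ as a non-abelian group, which gives the same conclusion.

If $\alpha$ and $\alpha'$ are disjoint, then $\lambda_\alpha$ and $\lambda_{\alpha'}$ are determined by disjoint or equal arcs of $U$. Their intersection number is therefore bounded by a universal constant. The complement of $\alpha\cup\alpha'$ in $Y$ is an annulus, which contains infinitely many further arcs joining the two boundary curves. We obtain infinitely many curves with bounded intersection with $\lambda_\alpha\cup\lambda_{\alpha'}$. This is impossible, because that pair fills $U$.
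\end{proof}

A {\it model region} is a region with one boundary curve and the following topology.
\begin{itemize}
\item In cases (C) and (T): genus $2$ with $p$ punctures if $p\leq 2$, and genus $1$ with three punctures if $p\geq 3$.
\item In case (D): $\min\{p,4\}$ punctures, and genus $3$, $2$ or $1$ according as $p\leq 1$, $2\leq p\leq 3$ or $p\geq 4$.
\item In case (N): genus $2k+1$.
\end{itemize}
For a model region $X$, our hypotheses on $S$ give $e(X^\perp)\geq 3$, $5$ and $4k-1$, respectively. Thus both $X$ and $X^\perp$ have markings.

\begin{prop}\label{prop-count}
For a model region $X$, we have $n(\Phi(X))=n(X)$, and every basic arc of $X$ has drop at most $3$.
\end{prop}

\begin{proof}
Since $\Phi(X)$ and $\Phi(X^\perp)$ are disjoint, we have
\[n(\Phi(X))+n(\Phi(X^\perp))\leq n(S)=n(X)+n(X^\perp).\]
It therefore suffices to show that none of $X$, $X^\perp$ and $X_\alpha$ is deficient.

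In cases (N) and (D), every region with at most three boundary curves and $e\geq m$ is big. By Lemma \ref{lem-descent}, such a region, if marked and deficient, satisfies $3+\kappa(e-m)<3e-q$. In case (N) this means $e<4k-1$. In case (D) it means $e+q<5$ if $p>0$, and $e<3$ if $p=0$. None of our three regions satisfies these inequalities.

In cases (C) and (T), we claim that no marked region with one boundary curve and $e\geq 3$ is deficient. If its genus is at most one, each descendant with $e\geq 2$ contains an h-curve or a p-curve. As $e+q\geq 5$, the computation above applies. If its genus is at least two, (R) lets us assume that it has no punctures. Its descendants with $e\geq 2$ then have positive genus, and those with $e=2$ are two-holed tori. By Lemmas \ref{lem-descent} and \ref{lem-12}, deficiency would give $5+4(e-2)<3e$, that is, $e<3$. The claim follows, and it covers $X$ and $X^\perp$.

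If $p\geq 3$, then $X_\alpha$ has $e+q\geq 5$ and is not deficient, as before. Suppose $p\leq 2$. Cutting the punctures off $X_\alpha$ leaves either an unpunctured region $X_0$ of genus two with one boundary curve, or a two-holed torus $Y$ inside such an $X_0$. The claim applies to $X_0$ and $X_0^\perp$, so $n(\Phi(X_0))=9$. Hence $q(\Phi(X_0))$ is divisible by $3$, and is zero. Thus $n(\Phi(Y))$ is divisible by $3$, and Lemma \ref{lem-12} gives $n(\Phi(Y))\geq 6=n(Y)$. By (R), $X_\alpha$ is not deficient.
\end{proof}

\section{Construction of local homeomorphisms}\label{sec-local}

Fix a marked model region $X$, and put $X'=\Phi(X)$. Triangulations of $X$ and $X'$ have the same number of arcs.

\begin{lem}\label{lem-alltight}
No component of $X'$ has $n=3$, and all basic arcs of $X$ are tight.
\end{lem}

\begin{proof}
As in Lemma \ref{lem-descent}, $X$ has a triangulation by tight arcs, and its image triangulates $X'$. A component $T$ with $n(T)=3$ is a handle or a thrice-punctured disk, and it contains $\psi(\alpha)$ for some tight $\alpha$. Cutting $T$ along this arc leaves no room for a component of $\Phi(Y)$ with $Y=X_\alpha$, contrary to tightness. All components thus have $n\geq 4$, so every arc with drop at most $3$ is tight.
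\end{proof}

\begin{lem}\label{lem-extend}
For every arc $\alpha$ of $X$, the set $A(\alpha)$ is a single arc $\psi(\alpha)$. The map $\psi$ is injective and preserves disjointness.
\end{lem}

\begin{proof}
Wherever $\psi$ is defined, it preserves disjointness by Lemma \ref{lem-a} (ii).

A non-basic arc $\alpha$ divides $X$ into two {\it sides}. For a side $L$, let $\cala(L)$ be the set of arcs other than $\alpha$ lying in $L$, and let $c_L$ be the curve in $L$ parallel to its boundary. Every arc of $\cala(L)$ crosses $c_L$. The {\it size} of $L$ is the pair (genus, number of punctures), ordered lexicographically. Let $H(\alpha)$ be a side of least size. The other side has positive genus. A non-basic arc of $\cala(L)$ has a side contained in $L$, and that side is strictly smaller than $L$.

Let $\cald_s$ consist of the basic arcs and the arcs $\alpha$ with $H(\alpha)$ of size at most $s$. We prove by induction on $s$ that $\psi$ is defined and injective on $\cald_s$, and that its non-basic members satisfy:
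\begin{itemize}
\item[$(*)$] Every triangulation containing $\psi(\alpha)$ contains an arc of $\psi(\cala(H(\alpha)))$ other than $\psi(\alpha)$.
\end{itemize}

Let $\cald$ be the set from the previous stage, initially the set of basic arcs. Take $\alpha\in\cald_s\setminus\cald$, with sides $H=H(\alpha)$ and $K$. Then $\cala(H)\subset\cald$. Choose a triangulation $\{\alpha\}\cup\sigma_H\cup\sigma_K$ with $\sigma_H\subset\cala(H)$ and $\sigma_K\subset\cala(K)$. Treating $H$ as a puncture in Lemma \ref{lem-basic}, we may take all arcs of $\sigma_K$ to be basic. Put $\sigma=\sigma_H\cup\sigma_K$ and $t=t_{c_H}t_{c_K}$. The class $t$ fixes $\alpha$, and each arc of $\sigma$ has an infinite $t$-orbit in $\cald$. So $\psi(t^j\sigma)$ consists of $n(X')-1$ disjoint arcs, and it avoids any given finite set once $j$ is large.

{\it The set $A(\alpha)$ is a single arc.} For large $j$, any given arc of $A(\alpha)$ completes $\psi(t^j\sigma)$ to a triangulation, by Lemma \ref{lem-a} (ii). Two distinct arcs of $A(\alpha)$ would differ by a flip. The sides of that flip would lie in $\psi(t^j\sigma)$ and also in a finite set independent of $j$, which is impossible.

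{\it If $\alpha'\in\cald_s$ is non-basic, satisfies $(*)$ and differs from $\alpha$, then $\psi(\alpha')\neq\psi(\alpha)$.} Otherwise, apply $(*)$ to the triangulations $\psi(t^j\sigma\cup\{\alpha\})$. By injectivity on $\cald$, some $\gamma\in\sigma$ has $t^j\gamma\in\cala(H(\alpha'))$ for infinitely many $j$. Let $L$ be the side of $\alpha$ containing $\gamma$. Since $\alpha'$ is disjoint from these arcs, it is disjoint from $c_L$. Hence $H(\alpha')$ contains the part of $L$ bounded by $c_L$, together with a segment of $t^j\gamma$ joining that part to $\partial X$. The side $L$ is a regular neighborhood of this union, so it can be isotoped into $H(\alpha')$. It is then strictly smaller than $H(\alpha')$. This is absurd, because $L$ has size at least $s$.

Together with Lemma \ref{lem-a} (iii), this shows that $\psi(\alpha)\notin\psi(\cald)$.

{\it The arc $\alpha$ satisfies $(*)$.} The triangulations containing $t^j\sigma_K\cup\{\alpha\}$ are mapped to triangulations containing $\rho_j=\psi(t^j\sigma_K\cup\{\alpha\})$. Every arc in $X$ can be flipped, so the family of images is closed under flips outside $\rho_j$. Therefore $\psi(\cala(H))$ is the set of all arcs that are disjoint from $\rho_j$ and not in it. The sides of the flips of the arcs of $\psi(\sigma_H)$ lie in a finite set independent of $j$. For large $j$, none of them is in $\psi(t^j\sigma_K)$. The union of the cells adjacent to $\psi(\sigma_H)$ is then a union of components of $X'\setminus\psi(\alpha)$. Its arcs form $\psi(\cala(H))$, and $(*)$ follows.

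Now all non-basic arcs of $\cald_s$ satisfy $(*)$, and the second assertion above gives injectivity on $\cald_s$.
\end{proof}

The next proof follows the usual pattern for arc complexes, as in \cite{iva-aut, irmak-mc}.

\begin{prop}\label{prop-local}
There is a homeomorphism $h_X\colon X\to\Phi(X)$ with $A(\alpha)=\{h_X(\alpha)\}$ for every arc $\alpha$ of $X$.
\end{prop}

\begin{proof}
The images of the triangulations of $X$ form a family closed under flips. So $\psi$ is a bijection on arcs and on triangulations. In particular, all arcs of $X'$ are reduced, and each component of $X'$ has one boundary curve. No component is a handle, by Lemma \ref{lem-alltight}. Thus, in both $X$ and $X'$, each triangle has three distinct sides and is determined by them.

For a subset $J$ of a triangulation $\tau$, let $\nu(J)$ be the number of triangulations containing $\tau\setminus J$. This number is preserved by $\psi$. For a pair of arcs, $\nu=4$ if they lie on no common triangle. We have $\nu=5$ if they lie on exactly one and neither bounds a monogon. Otherwise they lie inside a punctured triangle, a twice-punctured monogon or an annulus, and $\nu>5$.

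Consider three arcs, any two of which lie on a common triangle. Either they are the sides of one triangle, or they glue three triangles into an annulus. The latter happens exactly when $\nu=5$ for each pair and $\nu=\infty$ for the triple. Indeed, the sides of a triangle with $\nu=5$ for each pair lie inside a hexagon. Hence $\psi$ matches the triangles of $\tau$ with those of $\psi(\tau)$, and therefore also matches the monogons.

Let $(\delta,\alpha_1,\alpha_2)$ and $(\delta,\alpha_3,\alpha_4)$ be adjacent triangles, with sides in positive cyclic order. Flipping $\delta$ pairs $\alpha_2$ with $\alpha_3$, and $\alpha_4$ with $\alpha_1$. If $\psi$ preserved the cyclic order of just one of the two triangles, the flip in $X'$ would give the other pairing. So $\psi$ preserves all cyclic orders or reverses all of them. The cells thus assemble to a homeomorphism agreeing with $\psi$ on $\tau$. Agreement is preserved by flips, and so holds for all arcs.
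\end{proof}

\section{Proof of Theorems \ref{thm-c}, \ref{thm-t} and \ref{thm-n}}\label{sec-glue}

\subsection{Superinjective maps}

\begin{proof}[Proof of Theorem \ref{thm-c}]
Let $x$ be an h-curve, and choose a model region $X$ containing it. Let $W$ be a probe along an arc $\alpha$ of $X$. Then $\phi(\partial W)$ meets $\Phi(X)$ in copies of $h_X(\alpha)$. By superinjectivity, the curve $y=h_X^{-1}(\phi(x))$ crosses exactly the same arcs as $x$. So $y$ lies in the closed handle bounded by $x$. Each curve inside that handle is disjoint from some arc crossing $x$, and hence $y=x$. Thus $\phi$ sends h-curves to h-curves.

Let $x$ be any other separating curve, and choose disjoint handles $T_1,\ldots,T_g$ disjoint from $x$. The region $\Phi(T_i^\perp)$ contains $\phi(x)$ and is disjoint from $\phi(\partial T_i)$. It contains two disjoint curves, so it lies outside the handle bounded by $\phi(\partial T_i)$. Therefore $\phi(x)$ avoids $g$ disjoint handles and is separating.

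Kida \cite{kida-cohop} proved that superinjective maps from $\calc_s(S)$ to itself come from $\Mod^*(S)$ when $g\geq 3$, when $g=2$ and $p\geq 2$, and when $g=1$ and $p\geq 3$. His theorem now applies to $\phi$.
\end{proof}

\subsection{Compatibility}

From now on we are in case (T), (D) or (N).

\begin{lem}\label{lem-equiv}
Let $X$ be a model region. Then $h_{\gamma X}\gamma=f(\gamma)h_X$ for all $\gamma\in\Gamma$, and $\Phi(Z)=h_X(Z)$ for all big regions $Z\subset X$.
\end{lem}

\begin{proof}
For a basic arc $\alpha$, the arc $h_X(\alpha)$ is the only arc of $\Phi(X)$ missing $\Phi(X_\alpha)$. By equivariance of $\Phi$, the two sides of the first equality agree on basic arcs. A curve is determined by its intersection numbers with a triangulation, so they agree on curves and are isotopic. In particular, $f(\Gamma_Z)$ acts on $\Phi(X)$ as $h_X\Gamma_Zh_X^{-1}$. The second equality follows from (P1).
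\end{proof}

Call a curve {\it small} if it is non-separating or a p-curve. Every small curve lies in a model region.

\begin{lem}\label{lem-welldef}
For a small curve $c$, the curve $\Psi(c)=h_X(c)$ and the orientation sign $\varepsilon(c)$ of $h_X$ do not depend on the model region $X$ containing $c$.
\end{lem}

\begin{proof}
Suppose first that another model region $X_1$ contains $X_\alpha$ for some basic arc $\alpha$. By Lemma \ref{lem-equiv}, $h_{X_1}^{-1}h_X$ preserves $X_\alpha$ and each big region in it. By (F), the maps $h_X$ and $h_{X_1}$ have the same sign and agree on the curves in $X_\alpha$. If $e(X_\alpha)\geq 3$, they also agree on its boundary curves.

We now use Putman's connectivity argument \cite{putman}. The stabilizer of $c$ in $\Mod(S)$ is transitive on the model regions containing $c$. It suffices to find generators $s$ of it such that either $sX=X$, or the preceding paragraph applies to $X$, $sX$ and $c$.

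Cut $S$ along $c$, discard the twice-punctured disk if there is one, and regard the new holes as punctures of a second kind. Up to elements supported in $X$, the stabilizer is generated as in Section \ref{subsec-gen}. List the new punctures first, then the punctures in $X$, and then the rest. Start the Humphries chain with the handles in $X$. Since $X$ has at least $\min\{p,3\}$ punctures, the squared half twist is supported in $X$. The pushes can be taken in $X$ unless $X$ has genus one and $c$ is non-separating.

The generators that move $X$ are then at most one Humphries twist, at most one half twist, and possibly the pushes. Each has support meeting $X$ only in a neighborhood of a basic arc $\alpha$ disjoint from $c$ and of the puncture that $\alpha$ cuts off, if any. So $sX$ contains $X_\alpha$. Finally, $e(X_\alpha)\geq 3$ unless $X$ is unpunctured of genus two. In that case only the Humphries twist occurs. Its arc is non-separating in $X\setminus c$, so $c$ lies in $X_\alpha$.
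\end{proof}

By Lemma \ref{lem-equiv}, we have $\Psi(\gamma c)=f(\gamma)\Psi(c)$ for all $\gamma\in\Gamma$.

\begin{lem}\label{lem-disj}
If small curves $c$ and $d$ are disjoint and do not form a BP, then $\Psi(c)$ and $\Psi(d)$ are disjoint.
\end{lem}

\begin{proof}
This is clear if they lie in one model region. Otherwise, model regions have genus one, and the two curves are both p-curves or both non-separating. Then $d$ lies in a region $Z$ disjoint from $c$ that has genus one, two punctures and one boundary curve. This region is big and lies in a model region, so $\Psi(d)\subset\Phi(Z)$. The group $f(\Gamma_Z)$ fixes $\Psi(c)$, so $\Psi(c)$ is disjoint from $\Phi(Z)$ by (P1).
\end{proof}

\subsection{Conclusion}

Let $D$ be a disk containing the punctures $z_1,\ldots,z_p$. The Humphries curves of $S\setminus D$ are a chain $c_1,\ldots,c_{2g}$ and, for $g\geq 2$, a curve $c_0$ that meets $c_4$ once and bounds a pair of pants with $c_1$ and $c_3$. Let $v_j$ be the p-curve around the $j$-th edge of a path $z_1\cdots z_p$ in $D$. If $p\geq 2$, let $c_1'$ be obtained by pushing $c_1$ across $z_1$, so that it meets only $c_2$ and $v_1$. Let $\calg$ be the set of all these curves. By Section \ref{subsec-gen}, their twists and half twists generate $\Mod(S)$. Each intersecting pair in $\calg$ lies in a model region, as does the only BP $\{c_1,c_1'\}$. In particular, $\varepsilon$ is constant on $\calg$.

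\begin{lem}\label{lem-h}
Some $h\in\Mod^*(S)$ of sign $\varepsilon$ agrees with $\Psi$ on $\calg$.
\end{lem}

\begin{proof}
By the above and Lemma \ref{lem-disj}, $\Psi$ preserves intersection numbers on $\calg$. The intersection graph of the curves $c_i$ is a tree with at most one branch vertex, of valence three. Hence there is a homeomorphism $h$ of sign $\varepsilon$ between regular neighborhoods of $\bigcup c_i$ and $\bigcup\Psi(c_i)$ with $h(c_i)=\Psi(c_i)$. Both neighborhoods have genus $g$. Their complements therefore consist of one disk if $g=1$ and two disks otherwise, possibly punctured.

The p-curves $\Psi(v_j)$ surround the edges of a path through all punctures. So all punctures lie in one complementary disk. We check that it can be taken to correspond to the disk containing $D$. If $g=2$, the hyperelliptic involution preserves each $c_i$ and exchanges the two disks, and we compose with it if necessary. If $g\geq 3$ and $p\geq 1$, choose a curve $d$ that is disjoint from $c_0,\ldots,c_4$ and bounds a once-punctured annulus with $c_{2g}$. This annulus lies in a model region, so $\Psi(d)$ and $\Psi(c_{2g})$ also bound a once-punctured annulus. By Lemma \ref{lem-disj}, its puncture lies outside the genus zero region bounded by $\Psi(c_0)$, $\Psi(c_1)$ and $\Psi(c_3)$, as required. This completes the proof if $p\leq 1$.

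If $p\geq 2$, then $\Psi(c_1)$ and $\Psi(c_1')$ bound a once-punctured annulus. It lies on the side of $\Psi(c_1)$ corresponding to the side of $c_1$ that faces $c_1'$. This is automatic for $g\geq 2$, and is arranged by the elliptic involution for $g=1$. The path crosses $\Psi(c_1')$ once, in its first edge, so we may take the puncture in the annulus as its first vertex. Prolong the path inside the annulus to $\Psi(c_1)$, avoiding $\Psi(c_2)$, and do the same in the source. In a disk, a path from a given boundary point through all punctures is unique up to homeomorphism relative to the boundary. We can thus extend $h$ so that it matches the prolonged paths. It then agrees with $\Psi$ on each $v_j$ and on $c_1'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-t} and \ref{thm-n}]
Suppose that for some $u\in\Mod(S)$ we have $\Psi=h$ on $u\calg$, and that $\varepsilon$ equals the sign of $h$ there. Let $s$ be the twist or half twist about a curve $c\in u\calg$, or its inverse, and let $d\in u\calg$. If $d$ does not cross $c$, then $sd=d$. Otherwise $c$ and $d$ lie in a model region $X$. The maps $h_X$ and $h$ have the same sign and agree on $c$ and $d$, so $\Psi(sd)=h_X(sd)=h(sd)$. Thus $\Psi=h$ on $su\calg$. The sign $\varepsilon$ is constant on $su\calg$, and it is unchanged because this set contains $c$.

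By induction on word length, $\Psi=h$ on all non-separating curves. For $\gamma\in\Gamma$, equivariance gives $f(\gamma)hc=h\gamma c$ for all such $c$. Hence $f(\gamma)=h\gamma h^{-1}$ by (F). An element centralizing $\Gamma$ preserves $U(\Gamma_Y)=Y$ for each big $Y$ and is trivial by (F). So $h$ is unique.
\end{proof}

\section{$S_{3,0}$}\label{sec-3}

Let $S=S_{3,0}$, let $\Gamma$ be as in Theorem \ref{thm-3}, and let $f\colon\Gamma\to\Mod^*(S)$ be injective. There is no room for markings, and we use relations among BP maps instead. Proposition \ref{prop-phi} and Lemma \ref{lem-12} remain valid, since their proofs in case (T) do not use the size of $S$. Below, a {\it power} of a BP map means a non-trivial power lying in $\Gamma\cap f^{-1}(M)$.

\begin{lem}\label{lem-bp}
The image of a power of a BP map is a multitwist about at most two curves.
\end{lem}

\begin{proof}
The BP divides $S$ into two-holed tori $Y$ and $Y^\perp$. We verify the assumption of Lemma \ref{lem-12} with the configuration of \cite{bm-add}. Cut $S$ along the curve in $Y$ disjoint from $\alpha$ and $\alpha'$, and regard the two holes as points of a closed surface of genus two. The handles $Y_\alpha$ and $Y_{\alpha'}$ become neighborhoods of two arcs joining these points, whose union is a non-separating closed curve. Take an essential separating curve that crosses it essentially and exactly at the two points. Its two push-offs bound the required handles $W$ and $W'$.

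So $\Phi(Y)$ is neither a handle nor a four-holed sphere, and the same holds for $\Phi(Y^\perp)$. As $e(S)=4$, each is a two-holed torus or a pair of handles. The complement of their union consists of two curves. The lemma follows from (P2).
\end{proof}

For a BP $\{c,c'\}$, let $E(c,c')$ be the set of twisting curves of this multitwist. Distinct BPs in $S$ always intersect, so powers of their BP maps do not commute. Hence the sets $E$ of distinct BPs cross each other.

Decompose $S$ into two four-holed spheres $Z$ and $Z^\perp$ glued along all four boundary curves. Choose distinct curves $c_0,c_2\subset Z$ and $c_1,c_3\subset Z^\perp$ that all induce the same partition of $\partial Z$. We call $(c_0,c_1,c_2,c_3)$ a {\it square}. Each $\{c_i,c_{i+1}\}$ is a BP, with indices modulo $4$.

\begin{lem}\label{lem-square}
For each square there are distinct curves $d_0,\ldots,d_3$ with $E(c_i,c_{i+1})=\{d_i,d_{i+1}\}$. Moreover, $d_i$ crosses $d_{i+2}$.
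\end{lem}

\begin{proof}
Put $b_i=t_{c_i}t_{c_{i+1}}^{-1}$ and $E_i=E(c_i,c_{i+1})$. We have $b_0^jb_1^jb_2^jb_3^j=1$ for all $j$. By Koberda \cite{koberda}, sufficiently high powers of the twists about finitely many distinct curves generate the right-angled Artin group of their disjointness graph. Apply $f$ to the relation and abelianize that group. Each curve involved has total exponent zero, so it belongs to at least two of the sets $E_i$.

No $E_i$ is contained in another, so they are four distinct pairs. As edges of a graph with no vertex of valence one, they form a cycle of length four. Opposite vertices of the cycle cross, so the group above is a product of two free groups of rank two. If $E_i$ and $E_{i+1}$ were opposite edges, the relation would project to a non-trivial commutator in one factor. The cycle therefore has the asserted order.
\end{proof}

\begin{lem}\label{lem-root}
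For each non-separating curve $c$, there is a unique curve $\Psi(c)$ that belongs to $E(c,c')$ for every BP $\{c,c'\}$.
\end{lem}

\begin{proof}
Call $c'$ and $c''$ {\it neighbors} if they are the curves $c_1$ and $c_3$ of a square with $c_0=c$. Then $E(c,c')$ and $E(c,c'')$ share exactly one curve $\theta(c',c'')$. For three mutual neighbors, the three values of $\theta$ coincide. Otherwise the three sets $E$ would form a triangle of disjoint curves and would not cross.

Fix a BP $\{c,c'\}$. Let $y$ be a curve disjoint from $c$ that meets each side of the BP in a single non-separating arc. A regular neighborhood of $c'\cup y$ is a four-holed sphere, and its complement is a four-holed sphere containing $c$. So the curves $t_y^jc'$ are mutual neighbors. Let $\delta_1,\delta_2$ be the boundary curves of this neighborhood on one side of the BP, and $\delta_3,\delta_4$ those on the other. On the first side, choose a curve $x_1$ meeting each of $y$, $\delta_1$, $\delta_2$ once. Choose $x_2$ likewise on the second side. The twists about the curves $\delta_i$, $x_j$ and $y$ include the standard generators of $\PMod(S\setminus c)$ \cite[Chapter 4]{fm}.

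Consider the pair $P=\{c',t_yc'\}$. It is fixed by each $t_{\delta_i}$, and $P\cup t_yP$ consists of three mutual neighbors. The same is true of $P\cup t_{x_2}P$. To see this, remove the pair of pants bounded by $c$, $\delta_1$ and $\delta_2$. In the remaining three-holed torus, $c'$ is the band sum of $\delta_1$ and $\delta_2$ along an arc $l$ that crosses $y$ once and avoids $x_2$. The arcs $l$, $t_yl$ and $t_{x_2}t_yl$ are disjoint, and no two of them together separate. Any two thus give a pair of the same topological type as $P$. The case of $x_1$ is symmetric.

It follows that $\theta(uP)$ is independent of $u\in\PMod(S\setminus c)$. This group is transitive on the curves forming a BP with $c$, so $\Psi(c)=\theta(P)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
By uniqueness, $\Psi(\gamma c)=f(\gamma)\Psi(c)$ for $\gamma\in\Gamma$, and $\Psi(c_i)=d_i$ in Lemma \ref{lem-square}. Let $c$ and $\delta$ be disjoint non-separating curves. If they form a BP, they are consecutive in a square, so their images are distinct and disjoint. Otherwise there is a square with $c_0=c$ and $\delta\subset\partial Z$. The maps $b_i$ fix $\delta$, so $\Psi(\delta)$ crosses none of the curves $d_i$. It differs from $d_0=\Psi(c)$, because $d_0$ crosses $d_2$.

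Thus $\Psi$ sends edges of the graph of non-separating curves to edges. In genus at least two, every such map is induced by a homeomorphism $h$ \cite{irmak-edge}. As in Section \ref{sec-glue}, equivariance and (F) show that $f$ is the conjugation by $h$ and that $h$ is unique.
\end{proof}

\section{Proof of Corollary \ref{cor-comm}}\label{sec-cor}

The hypotheses of Theorems \ref{thm-t}, \ref{thm-3} and \ref{thm-n} pass to finite index subgroups. An isomorphism between finite index subgroups of $\Gamma$ is therefore the conjugation by a unique element of $\Mod^*(S)$, and that element commensurates $\Gamma$. This proves the first assertion.

Suppose that $\Gamma$ has finite index in a normal subgroup $N$ of $\Mod(S)$. An injective endomorphism of $\Gamma$ is the conjugation by some $h\in\Mod^*(S)$. Since $h^2$ normalizes $N$, the subgroups $h^2\Gamma h^{-2}$ and $\Gamma$ have the same index in $N$. The inclusions $h^2\Gamma h^{-2}\subset h\Gamma h^{-1}\subset\Gamma$ are therefore equalities. \qed

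\end{document}
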